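\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Simply normal and universal codings]{Short proofs of the Baker--Kong theorems on simply normal and universal codings}
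\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 28A80; Secondary 11K16, 11R06}

\begin{abstract}
Let $X$ be the self-similar set of the maps $S_i(\x)=\la\x+(1-\la)\p_i$, where $\p_0,\ldots,\p_n$ affinely span $\R^d$. Baker and Kong proved that, for $\la$ close to $1$, each interior point of $X$ has a $k$-simply normal coding, and also a coding in which every finite word occurs. We give short, self-contained proofs of both theorems. The first needs only Carath\'eodory's theorem and an Euler circuit. For the second we replace Feng's theorem on the spectra of real numbers by a direct argument of about a page. The proof works whenever $\la^4\geq d/(d+1)$, which confirms the conjecture of Baker and Kong that the threshold for universal codings depends only on the dimension.
\end{abstract}

\keywords{Self-similar sets, universal codings, digit frequencies, expansions in non-integer bases.}
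\maketitle

\section{Introduction}\label{sec:intro}

Let $F=\{\p_0,\ldots,\p_n\}$ be a set whose affine span is $\R^d$, where $d\geq1$, and put $\D:=\{0,\ldots,n\}$. For $\la\in(0,1)$ consider the iterated function system
\[
S_i(\x)=\la\x+(1-\la)\p_i,\qquad i\in\D.
\]
Its \emph{self-similar set} $X$ is the only non-empty compact solution of $X=\bigcup_{i\in\D}S_i(X)$ (see \cite{Hut}). The points of $X$ are the limits
\[
\pi(\a):=\lim_{j\to\infty}(S_{a_1}\circ\cdots\circ S_{a_j})(\mathbf 0),\qquad \a=(a_j)\in\D^{\N},
\]
and $\a$ is called a \emph{coding} of $\pi(\a)$. When $\la$ is near $1$ the pieces $S_i(X)$ overlap heavily, and one may hope to choose a coding with prescribed combinatorial properties.

We consider two such properties. A sequence is \emph{$k$-simply normal} if each word in $\D^k$ occurs in it with asymptotic frequency $(n+1)^{-k}$, overlapping occurrences included. It is \emph{universal} if every finite word over $\D$ occurs in it. Write $X_k$ for the set of points with a $k$-simply normal coding, and $X_{uni}$ for the set of points with a universal coding. Our purpose is to give simple proofs of the two main results of Baker and Kong \cite{BK}.

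\begin{theorem}\label{thm:normal}
Given $F$ and $k\in\N$, there is $\delta_k>0$ such that $X_k=\Int(X)$ whenever $1-\delta_k<\la<1$.
\end{theorem}

\begin{theorem}\label{thm:universal}
For every $F$ we have $X_{uni}=\Int(X)$ whenever $\big(\frac{d}{d+1}\big)^{1/4}\leq\la<1$.
\end{theorem}

In \cite{BK} Theorem \ref{thm:universal} is proved with an unspecified threshold depending on $F$, and a threshold depending only on $d$ is conjectured \cite[Section 6]{BK}. In Section \ref{sec:final} we make Theorem \ref{thm:normal} explicit as well.

The subject goes back to Erd\H{o}s and Komornik \cite{EK}. For $d=n=1$ they obtained universal codings of all interior points when $1/\la\leq2^{1/4}$, with one possible exceptional value. They did so by showing that the gaps between sums of distinct powers of $1/\la$ tend to zero. Akiyama and Komornik \cite{AK} extended this to all $1/\la\leq 2^{1/3}$. Building on their work, Feng \cite{Feng} determined exactly when arbitrarily small gaps occur. Recently Bandt and Meyer \cite{BM} gave a short derivation of a weaker form of Feng's theorem, which requires at least five consecutive digits, from Pisot's theorem and the harmonic analysis of Meyer sets. For universal codings of almost every point see \cite{Bak1}, and for the case $k=d=n=1$ of Theorem \ref{thm:normal} see \cite{Bak2}.

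The proof in \cite{BK} starts from Feng's theorem. It treats simplices first, and reaches general $F$ by an induction on the dimension in which orbits are moved off successive lower dimensional simplices. Theorem \ref{thm:normal} is then deduced from Theorem \ref{thm:universal} using a family of Champernowne words and a determinant argument.

We replace the geometric part by a single estimate, Lemma \ref{lem:steer}. It says that the maps $S_i^{-1}$ can steer an interior point to any target, with an error bounded independently of $\la$, and that this remains possible if certain digits are held in reserve. For Theorem \ref{thm:normal} we make the target larger than the error, so neither number theory nor Theorem \ref{thm:universal} is needed. For Theorem \ref{thm:universal} we use the reserved digits to make the error small. This requires one fact about sums of powers, which we prove directly. No result of \cite{AK,BK,EK,Feng} is assumed, although we use several ideas from these papers and credit them where they appear.

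Section \ref{sec:prelim} contains the steering lemma. In Section \ref{sec:simplex} we find large simplices in $X_k$, and in Section \ref{sec:universal} we show that interior points have dense orbits. These two sections are independent of each other. The theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:final} discusses the thresholds.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Put $q:=1/\la$. Our statements are unaffected by relabelling the digits and by affine changes of coordinates. We may therefore assume that $\p_0=\mathbf 0$ and that $\p_1,\ldots,\p_d$ is the standard basis. Let $C:=\conv(F)$ be the convex hull of $F$; it does not depend on $\la$. Keeping this $F$, we conjugate the maps by the dilation $\x\mapsto\x/(q-1)$, so that from now on
\[
S_i(\x)=\la(\x+\p_i)\qquad\text{and}\qquad\pi(\a)=\sum_{j=1}^\infty\la^j\p_{a_j}.
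\]
Let $\D^*$ be the set of finite words. For $\a=a_1\cdots a_N$ let $S_\a:=S_{a_1}\circ\cdots\circ S_{a_N}$, and let $T_\a:\R^d\to\R^d$ be its inverse. If $\b$ is a coding of $T_\a(\x)$, then $\a\b$ is a coding of $\x$. Numbering the digits from the right, we have
\begin{equation}\label{eq:T}
T_{c_{N-1}\cdots c_0}(\x)=q^N\x-\sum_{j=0}^{N-1}q^j\p_{c_j}.
\end{equation}
Sums of sets are Minkowski sums, and $tC:=\{t\x:\x\in C\}$.

\subsection{Preliminaries}

The identity in the first lemma is due to Schneider \cite{Sch}. For its consequence see \cite{Sid} or \cite[Section 2]{BK}.

\begin{lemma}\label{lem:convex}
Let $V\subset\R^d$ be finite and non-empty. Then
\[
(1+t)\conv(V)=V+t\conv(V)\qquad\text{for all }t\geq d.
\]
Hence, if $\frac d{d+1}\leq\rho<1$, the self-similar set of the maps $\x\mapsto\rho\x+(1-\rho)\vv$, $\vv\in V$, is $\conv(V)$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, a point of $(1+t)\conv(V)$ is a combination of at most $d+1$ points of $V$ with non-negative coefficients of sum $1+t\geq d+1$. Some coefficient is at least $1$, so the point lies in $V+t\conv(V)$. The other inclusion follows from convexity. For the last statement take $t=\rho/(1-\rho)$ and multiply by $1-\rho$.
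\end{proof}

Until the end of Section \ref{sec:proofs} we assume that $\la^4\geq d/(d+1)$, that is,
\begin{equation}\label{eq:standing}
1<q^4\leq1+\frac1d\leq2.
\end{equation}
Lemma \ref{lem:convex} gives $X=C/(q-1)$. If $\a$ contains every digit, then $(q-1)\pi(\a)$ is a convex combination of all the $\p_i$ with positive weights, so it lies in no supporting hyperplane of $C$. Therefore
\begin{equation}\label{eq:easy}
X_k\cup X_{uni}\subseteq\Int(X).
\end{equation}
Both reverse inclusions rest on the following lemma, in which $J$ is the set of positions held in reserve.

\begin{lemma}\label{lem:steer}
Let $\x\in\Int(X)$ and $\z\in\R^d$, and let $J$ be a finite, possibly empty, set of positive integers containing no multiple of $4$. For every sufficiently large $N$ there are digits $c_j\in\D$ such that
\[
q^N\x-\sum_{0\leq j<N,\ j\notin J}q^j\p_{c_j}\in\z+dC.
\]
\end{lemma}

\begin{proof}
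For $j\geq0$ put $s_j:=d+\sum_{0\leq i<j,\,i\notin J}q^i$. Keeping only the multiples of $4$ in this sum and using \eqref{eq:standing}, we get
\[
s_j\geq d+\frac{q^j-1}{q^4-1}\geq dq^j.
\]
For $j\notin J$, Lemma \ref{lem:convex} with $t=s_j/q^j$ therefore gives $s_{j+1}C=q^jF+s_jC$. For $j\in J$ we have $s_{j+1}=s_j$. Hence
\[
s_NC=\sum_{0\leq j<N,\ j\notin J}q^jF+dC.
\]
Since $s_N=q^N/(q-1)+O(1)$, the points $(q^N\x-\z)/s_N$ converge to $(q-1)\x\in\Int(C)$. Thus $q^N\x-\z\in s_NC$ for large $N$, as required.
\end{proof}

\section{Large simplices in $X_k$}\label{sec:simplex}

As in \cite{BK}, we look for a few words all of whose infinite concatenations are $k$-simply normal. We obtain them by reordering closed walks in the de Bruijn graph \cite{dB}.

\begin{proposition}\label{prop:simplex}
Let $k,M\in\N$ and $L:=2M(n+1)^k$. If $\la^L\geq d/(d+1)$, then $X_k$ contains a simplex whose vertices $\y_0,\ldots,\y_d$ satisfy
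\begin{equation}\label{eq:edges}
\y_i-\y_{i-1}=\frac{1-\la^M}{1-\la^L}\sum_{m=(i-1)M}^{iM-1}\la^{km+1}\,\p_i\qquad(1\leq i\leq d).
\end{equation}
\end{proposition}

\begin{proof}
The de Bruijn graph has vertex set $\D^{k-1}$. Each word $b_1\cdots b_k$ is an edge from $b_1\cdots b_{k-1}$ to $b_2\cdots b_k$, labelled $b_k$. The graph is strongly connected, and it is balanced: in-degree equals out-degree at every vertex. A word or sequence $\a$ labels a unique walk starting at $0^{k-1}$, and the edges of this walk are the successive blocks of length $k$ in $0^{k-1}\a$.

The words $0$ and $\uu_i:=i0^{k-1}$, $1\leq i\leq d$, label closed walks at $0^{k-1}$ which together use no edge twice. Take two copies of every edge, and delete one copy of each edge used by these walks. What remains is still strongly connected and balanced, so it has an Euler circuit starting at $0^{k-1}$. Let $\w$ be its label. For $0\leq i\leq d$ define
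\[
\W_i:=\uu_1^M\cdots\uu_i^M\;0^M\;\uu_{i+1}^M\cdots\uu_d^M\;\w^M,
\]
where powers denote repetition. Each $\W_i$ labels a closed walk at $0^{k-1}$ that uses every edge of the de Bruijn graph exactly $2M$ times. So each $\W_i$ has length $L$, and every infinite concatenation of these words is $k$-simply normal.

It follows that $X_k$ contains the self-similar set of $S_{\W_0},\ldots,S_{\W_d}$. By Lemma \ref{lem:convex} this is the convex hull of the fixed points $\y_i:=S_{\W_i}(\mathbf 0)/(1-\la^L)$. In $\W_i$ the non-zero digits of the block $\uu_i^M$ occupy the positions $km+1$ with $(i-1)M\leq m<iM$. Passing to $\W_{i-1}$ moves these digits $M$ places to the right and moves no other non-zero digit. Since $\p_0=\mathbf 0$, this gives \eqref{eq:edges}.
\end{proof}

\section{Universal codings}\label{sec:universal}

To correct the error in Lemma \ref{lem:steer} we need small non-zero differences between sums of the powers $q^j$ with $4\nmid j$. We begin with a special case of Siegel's theorem \cite{Sie} that the least Pisot number is $1.3247\ldots$. For completeness we prove it, by the classical method of \cite{Sal,Sie,Smy}.

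\begin{lemma}\label{lem:pisot}
If $q\in(1,2^{1/4}]$ is an algebraic unit, then it has a Galois conjugate $\gamma\neq q$ with $|\gamma|\geq1$.
\end{lemma}

\begin{proof}
Suppose not. Let $P(z)=\prod_\gamma(z-\gamma)$ be the minimal polynomial of $q$, and let $Q(z):=\prod_\gamma(1-\gamma z)$. The quotient $P/Q$ is not constant, for otherwise the roots of $P$ would be exactly $q$ and $1/q$, whereas $2<q+1/q<3$. As $P,Q\in\mathbb Z[z]$, $P(0)=\pm1$ and $Q(0)=1$, we can write $\pm P/Q=1+uz^r+\cdots$ with integers $r\geq1$ and $u\neq0$. The function
\[
g(z):=\pm\prod_{\gamma\neq q}\frac{z-\gamma}{1-\gamma z}=\frac{z-\la}{1-\la z}\,(1+uz^r+\cdots)
\]
is holomorphic on the closed unit disc. It has modulus $1$ on the unit circle, because the non-real roots come in conjugate pairs. By Parseval's identity its Taylor coefficients satisfy $\sum_j|g_j|^2=1$. However, $g_0=-\la$ and $g_r=(1-\la^2)\la^{r-1}-u\la$. Since $\la\geq2^{-1/4}$, we have $|g_0|^2>0.707$ and $|g_r|\geq\la+\la^2-1>0.547$. So $|g_0|^2+|g_r|^2>1$, a contradiction.
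\end{proof}

The next proposition is a variant of results in \cite{AK,EK}, where exponents are also split into residue classes. The counting in Step 2 adapts \cite[Lemma 2.2]{EK} and is akin to Ruzsa's triangle inequality. Step 3 takes the place of the constructions of special expansions in those papers. Its idea, that additive maps are almost linear on sufficiently discrete sets, comes from the theory of Meyer sets \cite{Lag,Mey}, and the limit used there is that of Hyers \cite{Hye}.

\begin{proposition}\label{prop:gaps}
Let $1<q\leq2^{1/4}$. The set of finite sums of distinct powers $q^j$, with $j\geq1$ and $4\nmid j$, contains distinct points that are arbitrarily close together.
\end{proposition}

\begin{proof}
Let $A$ be the set of finite sums of distinct terms of $1,q^4,q^8,\ldots$, including the empty sum $0$. The set in question is $qB$, where $B:=A+qA+q^2A$. Suppose the proposition fails. Then there is $K$ such that every closed interval of length $4$ contains at most $K$ points of $B$.

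\medskip
\noindent\textbf{Step 1. A conjugate of $q$.} The $8^m$ subsets of $\{q^j:0\leq j<4m,\ j\not\equiv3\bmod4\}$ have their sums in $B\cap[0,2^m/(q-1)]$, a set of $O(2^m)$ points. For large $m$ two of the sums coincide. So $q$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, and is therefore an algebraic unit. Take $\gamma$ from Lemma \ref{lem:pisot}, and let $\sigma:\mathbb Q(q)\to\mathbb C$ be the embedding with $\sigma(q)=\gamma$. The numbers $\gamma^{4j}$ have modulus at least $1$, and some quadrant contains $\gamma^{4j}$ for infinitely many $j$. Adding up such terms shows that $\sigma$ is unbounded on $A$.

\medskip
\noindent\textbf{Step 2. Rounding to $A$.} For $t\geq0$ let $\alpha(t)$ be the largest element of the finite set $A\cap[0,t]$. Then $t-\alpha(t)<1$. Indeed, if $t\geq1$ and we subtract from $t$ the largest power $q^{4j}\leq t$, the remainder is less than $q^{4j}$ because $q^4\leq2$. We can repeat this until the remainder is less than $1$.

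We claim that
\begin{equation}\label{eq:defect}
\alpha(s+qt)-\alpha(s)-q\alpha(t),\qquad s,t\geq0,
\end{equation}
takes at most $K^2$ values. Given finitely many pairs $(s,t)$, fix one number $H$ exceeding all the $s+qt$. For each pair define $u\geq0$ by $s+qt+q^2u=H$. Then \eqref{eq:defect} is the difference of
\[
\alpha(s+qt)+q^2\alpha(u)\qquad\text{and}\qquad\alpha(s)+q\alpha(t)+q^2\alpha(u).
\]
As $1+q+q^2<4$, both numbers lie in $B\cap[H-4,H]$. This set has at most $K$ elements, which proves the claim.

\medskip
\noindent\textbf{Step 3. The contradiction.} Put $f(t):=\sigma(\alpha(t))$, so that $f=0$ on $[0,1)$. Applying $\sigma$ to \eqref{eq:defect} gives $f(s+qt)=f(s)+\gamma f(t)+O(1)$, uniformly in $s,t\geq0$. Taking $s=0$ and then substituting back, we obtain
\[
f(qt)=\gamma f(t)+O(1)\qquad\text{and}\qquad f(s+t)=f(s)+f(t)+O(1).
\]
Consecutive terms of the sequence $2^{-m}f(2^mt)$ therefore differ by $O(2^{-m})$. Its limit $h(t)$ satisfies
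\[
h(t)=f(t)+O(1),\qquad h(s+t)=h(s)+h(t),\qquad h(qt)=\gamma h(t).
\]
The additive function $h(t)-th(1)$ has period $1$ and is bounded on $[0,1)$, so it is bounded, and hence zero. Thus $qh(1)=h(q)=\gamma h(1)$. Since $\gamma\neq q$, we get $h=0$, and so $f$ is bounded. But $f=\sigma$ on $A$, which contradicts Step 1.
\end{proof}

We now turn small differences into fine adjustments. Placing many of them on disjoint sets of exponents is a device of Erd\H{o}s, Jo\'o and Komornik \cite{EJK}.

\begin{proposition}\label{prop:dense}
For every $\x\in\Int(X)$ the set $\{T_\a(\x):\a\in\D^*\}$ is dense in $\R^d$.
\end{proposition}

\begin{proof}
Fix $\y\in\R^d$ and $\epsilon>0$. By Proposition \ref{prop:gaps}, after cancelling common terms, there are disjoint finite sets $J^-,J^+\subset\N\setminus4\N$ for which
\[
\eta:=\sum_{j\in J^+}q^j-\sum_{j\in J^-}q^j
\]
is positive and as small as we wish. Adding $4$ to every exponent multiplies $\eta$ by $q^4\in(1,2]$. Doing so repeatedly, we reach a pair $(J^-,J^+)$ with $\epsilon/2<\eta\leq\epsilon$; call such a pair a \emph{switch}. By starting from a small enough $\eta$ we can make all its exponents exceed any given bound. So there are infinitely many switches, no two of which share an exponent.

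Choose $R$ with $dC\subseteq[-R,R]^d$. Allot $\lceil4R/\epsilon\rceil$ of these switches to each $i\in\{1,\ldots,d\}$, and let $J$ be the set of all exponents involved. On a switch allotted to $i$, set $c_j=i$ for $j\in J^-$ and $c_j=0$ for $j\in J^+$. Exchanging the digits $i$ and $0$ on this switch increases the $i$-th coordinate of
\begin{equation}\label{eq:fine}
\sum_{j\in J}q^j\p_{c_j}
\end{equation}
by an amount in $(\epsilon/2,\epsilon]$, and leaves the other coordinates unchanged. By making such exchanges one at a time, we can bring \eqref{eq:fine} within $\epsilon$, in the maximum norm, of any point of a certain cube of side $2R$. This cube contains a translate $\z+dC$.

Lemma \ref{lem:steer} provides $N>\max J$ and digits $c_j$, for $j\notin J$, such that
\[
q^N\x-\sum_{0\leq j<N,\ j\notin J}q^j\p_{c_j}-\y\in\z+dC.
\]
Choose the digits on $J$ so that \eqref{eq:fine} is within $\epsilon$ of this point. By \eqref{eq:T}, $T_{c_{N-1}\cdots c_0}(\x)$ is then within $\epsilon$ of $\y$.
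\end{proof}

\section{Proofs of Theorems \ref{thm:normal} and \ref{thm:universal}}\label{sec:proofs}

By \eqref{eq:easy}, in each case it remains to find a suitable coding of a given $\x\in\Int(X)$.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Fix $M$ so large that the interior of the simplex
\[
\Delta:=\frac{M}{2(n+1)^k}\conv\{\mathbf 0,\ \p_1,\ \p_1+\p_2,\ \ldots,\ \p_1+\cdots+\p_d\}
\]
contains a translate of the compact set $dC$. As $\la\to1$, the right hand side of \eqref{eq:edges} tends to $(M^2/L)\p_i$, so the points $\y_i-\y_0$ tend to the vertices of $\Delta$. By Proposition \ref{prop:simplex} there is therefore $\delta_k>0$ such that, for each $\la\in(1-\delta_k,1)$, condition \eqref{eq:standing} holds and $X_k$ contains a translate $\z+dC$. Lemma \ref{lem:steer} with $J=\emptyset$ gives a word $\a$ with $T_\a(\x)\in\z+dC\subseteq X_k$. A finite prefix does not affect frequencies, so $\x\in X_k$.
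\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
For any word $\b$, Proposition \ref{prop:dense} gives a word $\a$ such that $T_\a(\x)$ lies in the non-empty open set $S_\b(\Int(X))$. This means that $T_{\a\b}(\x)\in\Int(X)$, so the step can be repeated from $T_{\a\b}(\x)$. Listing all finite words as $\b_1,\b_2,\ldots$, we obtain words $\a_1,\a_2,\ldots$ with $\x\in S_{\a_1\b_1\cdots\a_m\b_m}(X)$ for every $m$. Then $\a_1\b_1\a_2\b_2\cdots$ is a universal coding of $\x$.
\end{proof}

\section{Final discussion}\label{sec:final}

Combining Sections \ref{sec:simplex} and \ref{sec:universal} gives an explicit form of Theorem \ref{thm:normal} in every dimension. For $d=1$ and $k\geq2$ it includes the range found in \cite[Section 6]{BK}.

\begin{theorem}\label{thm:explicit}
If $\la^{2(n+1)^k}\geq d/(d+1)$, then $X_k=\Int(X)$.
\end{theorem}

\begin{proof}
As $2(n+1)^k\geq4$, both \eqref{eq:standing} and \eqref{eq:easy} hold. Proposition \ref{prop:simplex} with $M=1$ shows that $X_k$ has non-empty interior. By Proposition \ref{prop:dense}, each $\x\in\Int(X)$ has an image $T_\a(\x)$ in $X_k$, and so lies in $X_k$ itself.
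\end{proof}

Baker and Kong also conjectured that $\delta_k$ can be taken to depend only on $k$ and $d$. Theorem \ref{thm:explicit} proves this when the number of maps is fixed. For $d\geq2$ the dependence on that number cannot be removed.

\begin{example}
Let $d\geq2$ and $\frac d{d+1}\leq\la<1$, so that $X$ has non-empty interior. Take $n\geq d$ with $(en)^{1/n}\la<1$, and choose $F$ so that $\p_d$ is its only point with non-zero last coordinate. The last coordinate of $\pi(\a)$ is then $\sum_{j:\,a_j=d}\la^j$. If $\a$ is $k$-simply normal, the digit $d$ has frequency $1/(n+1)$, so for all large $m$ it occupies at most $m/n$ of the first $m$ positions. There are at most $(en)^{m/n}$ such sets of positions. Hence, for all large $m$, the last coordinate of $\pi(\a)$ lies in a set $E_m$, independent of $\a$, of Lebesgue measure $O((en)^{m/n}\la^m)$. These measures tend to zero. So $X_k$ is a null set, and $X_k\neq\Int(X)$ for every $k$.
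\end{example}

Some arithmetic is unavoidable in Theorem \ref{thm:universal}. Take $d=n=1$ and $q<2$, so that $1\in\Int(X)$. The points $T_\a(1)$ are values at $q$ of polynomials with coefficients in $\{-1,0,1\}$. If $q$ is a Pisot number, only finitely many of them lie in $X$ (see \cite{Gar}), whereas a universal coding of $1$ would make them dense in $X$. Any proof of Theorem \ref{thm:universal} therefore shows that Pisot numbers do not accumulate at $1$. This explains the presence of Lemma \ref{lem:pisot}.

Our arguments use the common contraction ratio throughout, and the threshold in Theorem \ref{thm:explicit} tends to $1$ as $k\to\infty$. They do not settle the questions in \cite{BK} about unequal ratios, or about codings that are $k$-simply normal for all $k$ at once.

\end{document}
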